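# A short proof of the Bethe–Sommerfeld theorem in a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov proved that the Dirichlet Laplacian in a strip, perturbed by a bounded periodic operator, has finitely many spectral gaps whenever a certain trigonometric series satisfies a lower bound. He verified this bound when the ratio of half-period to width is below $\xi_0\approx0.10121$. We give a short proof under the same hypotheses, with an explicit energy above which there are no gaps. It rests on a positivity argument and one application of Poisson summation. We also correct a scaling error in the published threshold.

## 1. Background and results

Let $\Pi=\mathbb R\times(0,d)$, and let $L_0$ be a bounded self-adjoint operator on $L^2((-T,T)\times(0,d))$. Let $L$ be the operator on $L^2(\Pi)$ that acts as $L_0$ on every translate of this cell by a multiple of $2T$. We consider $H=-\Delta+L$ with Dirichlet conditions.

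Let $\omega_-$ and $\omega_+$ be the infimum and supremum of the numerical range of $L_0$, and put
$$
\omega=\omega_+-\omega_-,\qquad \xi=\frac Td,\qquad w=\frac{T^2\omega}{\pi^2},\qquad E(\ell)=\omega_-+\frac{\pi^2\ell}{T^2}.
$$
For integers $p\ge1$ define
$$
\varphi_p(\ell)=\frac1{\pi\xi}\sum_{k\in\mathbb Z}\frac{\sin(2\pi\sqrt\ell\,r_k-\pi/4)}{r_k^{3/2}},\qquad r_k=\sqrt{p^2+k^2/\xi^2}.
$$
Borisov's hypothesis is that, for some $c_0>0$, $\ell_0\ge1$ and $\gamma<1/4$,
$$
\sup_{p\ge1}|\varphi_p(\ell)|\ge c_0\ell^{-\gamma}\qquad\text{for all }\ell\ge\ell_0. \tag{1}
$$

Let $c_1=0.1682\ldots$ be the fixed point of the decreasing function
$$
q(s)=3^{-3/2}\sqrt{1-s^2}\,(1-4s^2),\qquad 0\le s\le\tfrac12 .
$$
This is the constant $c_1$ of [2]: the substitution $s=t/\sqrt{1+t^2}$ turns $q(s)=s$ into the cubic $3^{3/2}(t^3+t)+3t^2=1$, which is solved there in radicals. Put
$$
\delta=c_1-2\zeta(\tfrac32)\,\xi^{3/2},\qquad \xi_0=\Big(\frac{c_1}{2\zeta(3/2)}\Big)^{2/3}\approx0.10121,
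$$
so that $\delta>0$ exactly when $\xi<\xi_0$.

### Previous results

Dahlberg and Trubowitz [4] proved that periodic Schrödinger operators in the plane have finitely many gaps. They used the Fourier coefficients of a lattice-point counting function, which go back to Kendall [5].

For the strip, Beeken [1] proved finiteness when $\xi<1/16$; I rely on the account of this thesis in [2]. The best result and simplest proof that I know are Borisov's [2]. His main theorem (Theorem 2.1 there) says that (1) implies finitely many gaps, with an explicit threshold. His two companion theorems verify (1) for $\xi<\xi_0$ and exclude all gaps for small periods.

### Statement

Throughout,
$$
B=\frac{\pi w}{\xi}+4\sqrt w+\frac25 .
$$

**Theorem 1.**

(a) *Let $\xi>0$ be arbitrary and assume (1). Then $\sigma(H)$ has finitely many gaps and contains $[E(\ell_*),\infty)$, where*
$$
\ell_*=\max\left\{\ell_0,\ \Big(\frac{3}{8\pi^2\xi c_0}\Big)^{\frac2{1-2\gamma}},\ \Big(\frac{2B}{c_0}\Big)^{\frac4{1-4\gamma}}\right\}.
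$$

(b) *If $\xi<\xi_0$, then (1) holds with $\ell_0=1$, $\gamma=0$ and $c_0=\delta/(\pi\xi)$.*

(c) *If $\pi\xi B+\frac3{16\pi}\le\delta$, then $\sigma(H)$ is a half-line. For fixed $d$ and $\omega$, this condition holds for all sufficiently small $T$.*

The threshold in (a) differs from the one printed in [2]. It has to, because the printed one is false for large $T$. Section 4 gives a counterexample. It also shows that Theorem 1 yields all three theorems of [2] verbatim once the unit of length is suitably fixed.

Part (a) is an immediate consequence of the following inequality, which concerns a single energy and holds for every $\xi$.

**Proposition 2.** *If $\ell\ge1$ and $E(\ell)\notin\sigma(H)$, then*
$$
\ell^{1/4}\sup_{p\ge1}|\varphi_p(\ell)|<B+\frac{3}{16\pi^2\xi\,\ell^{1/4}}. \tag{2}
$$

### What is new

The contributions are Proposition 2, its short proof, and the corrected threshold. As in [4] and [2], we study the Fourier coefficients $a_p$ of the free counting function. The argument of [2] is shortened in three places.

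| Task | In [2] | Here |
|---|---|---|
| Relate $a_p$ to gaps | Extrema of the counting function, band edges, overlap lengths | A Fourier coefficient of a nonnegative function is bounded by its mean |
| Compute the $a_p$ and bound increments of $a_0$ | Case analysis of fractional parts, comparison of two sums with integrals | Sections of a disc and of an annulus |
| Relate $a_p$ to $\varphi_p$ | Euler–Maclaurin formula, Bessel asymptotics, a sawtooth expansion with a convergence lemma, two further families of oscillatory integrals | Poisson summation and one Bessel estimate |

The choice $p\in\{1,3\}$ in (b) and the three test quasimomenta in (c) are Borisov's [2], who credits his low-energy method to [3]. No result of [1–4] is used in the proofs.

## 2. Proof of Proposition 2

After a dilation and the subtraction of a constant, we may assume that
$$
T=\pi,\qquad d=\pi/\xi,\qquad 0\le L\le w,\qquad E(\ell)=\ell. \tag{3}
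$$
We use standard Floquet theory [6, §XIII.16]. The operators
$$
(-i\partial_1+\tau)^2-\partial_2^2+e^{-i\tau x_1}L_0e^{i\tau x_1},\qquad 0\le\tau\le1,
$$
act on the cell, with periodic conditions in $x_1$ and Dirichlet conditions in $x_2$. Their ordered eigenvalues $\lambda_j(\tau)$ are continuous in $\tau$, and $\sigma(H)$ is the union of the bands $\lambda_j([0,1])$. For $L=0$, the counting function of the eigenvalues $\lambda_j^0(\tau)$ is
$$
N(\ell,\tau)=\#\{(n,m)\in\mathbb Z^2:\ m\ge1,\ (n+\tau)^2+\xi^2m^2\le\ell\}.
$$
Combining the sum over $n$ with the integral over $\tau$, through $x=n+\tau$, gives
$$
a_p(\ell):=\int_0^1N(\ell,\tau)e^{-2\pi ip\tau}\,d\tau=\sum_{m\ge1}h_p(\xi m),\qquad
h_p(y):=\int_{\{x:\,x^2+y^2\le\ell\}}e^{-2\pi ipx}\,dx. \tag{4}
$$

**Step 1: positivity.** Since $\ell\notin\sigma(H)$, the number $K$ of eigenvalues $\lambda_j(\tau)\le\ell$ does not depend on $\tau$. The min–max principle gives $\lambda_j^0\le\lambda_j\le\lambda_j^0+w$, so
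$$
N(\ell-w,\tau)\le K\le N(\ell,\tau)\qquad\text{for all }\tau. \tag{5}
$$
Thus $N(\ell,\cdot)-K$ is nonnegative, and its Fourier coefficients are bounded by its mean. For $p\ge1$ this gives
$$
|a_p(\ell)|\le a_0(\ell)-K\le a_0(\ell)-a_0(\ell-w). \tag{6}
$$

**Step 2: sections of an annulus.** By (4), the right side of (6) equals $\sum_{m\ge1}g(\xi m)$, where
$$
g(y)=2\sqrt{(\ell-y^2)_+}-2\sqrt{(\ell-w-y^2)_+}
$$
is the length of the section of $\{\ell-w<x^2+y^2\le\ell\}$ at height $y$. We have $0\le g\le2\sqrt w$ and $\int_0^\infty g\le\pi w/2$.

On $[0,\infty)$, the function $g$ is nondecreasing up to $\sqrt{(\ell-w)_+}$ and nonincreasing afterwards. So each set $I_t=\{y>0:g(y)>t\}$ is an interval, and it contains at most $|I_t|/\xi+1$ multiples of $\xi$. Integrating over $0<t<2\sqrt w$ gives
$$
|a_p(\ell)|\le\sum_{m\ge1}g(\xi m)\le\frac{\pi w}{2\xi}+2\sqrt w. \tag{7}
$$

**Step 3: Poisson summation.** We need the classical estimate
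$$
\Big|\sqrt{\tfrac{\pi x}2}\,J_1(x)-\sin\big(x-\tfrac\pi4\big)\Big|\le\frac3{8x},\qquad x>0. \tag{8}
$$
It follows from Hankel's integral [7, §§6.12, 7.2],
$$
\sqrt{\tfrac{\pi x}2}\,J_1(x)=\operatorname{Re}\left[\frac{e^{i(x-3\pi/4)}}{\Gamma(3/2)}\int_0^\infty e^{-u}u^{1/2}\Big(1+\frac{iu}{2x}\Big)^{1/2}du\right].
$$
Indeed, the last factor of the integrand differs from $1$ by at most $u/(4x)$, and $\Gamma(5/2)=\frac32\Gamma(3/2)$.

Put $\rho=\sqrt\ell$. The function $h_p$ is even, continuous and compactly supported. Its Fourier transform at $k/\xi$ is the Fourier transform of the disc of radius $\rho$ at $(p,k/\xi)$, namely $\rho J_1(2\pi\rho r_k)/r_k$. By (8), these values are absolutely summable in $k$. Poisson's formula therefore holds pointwise:
$$
2a_p(\ell)+h_p(0)=\sum_{m\in\mathbb Z}h_p(\xi m)=\frac\rho\xi\sum_{k\in\mathbb Z}\frac{J_1(2\pi\rho r_k)}{r_k}.
$$
Replacing $J_1$ by its leading term from (8) turns the right side into exactly $\rho^{1/2}\varphi_p(\ell)$. Since $r_k\ge1$, the error is at most
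$$
\frac{3}{16\pi^2\xi\rho^{1/2}}\sum_kr_k^{-5/2}
\le\frac{3}{16\pi^2\xi\rho^{1/2}}\sum_k\frac1{1+k^2/\xi^2}
\le\frac{3(1+\pi\xi)}{16\pi^2\xi\rho^{1/2}}.
$$
Also $|h_p(0)|=|\sin 2\pi p\rho|/(\pi p)\le1/\pi$. As $\rho\ge1$, we obtain
$$
\ell^{1/4}|\varphi_p(\ell)|\le2|a_p(\ell)|+\frac{19}{16\pi}+\frac3{16\pi^2\xi\,\ell^{1/4}}.
$$
Together with (7) and $\frac{19}{16\pi}<\frac25$, this proves (2). ∎

## 3. Proof of Theorem 1

We keep the normalisation (3) and the notation $\rho=\sqrt\ell$.

**(a)** Let $\ell\ge\ell_*$ and $X=c_0\ell^{1/4-\gamma}$. By (1), the left side of (2) is at least $X$. By the definition of $\ell_*$, each of the two terms on the right is at most $X/2$. So (2) fails, and $\ell\in\sigma(H)$.

Since $\lambda_j\ge\lambda_j^0\to\infty$ uniformly in $\tau$, only finitely many bands meet $(-\infty,\ell_*]$. Hence there are finitely many gaps. ∎

**(b)** The terms with $k\ne0$ contribute at most $2\zeta(\frac32)\xi^{3/2}$ in absolute value to $\pi\xi\varphi_p(\ell)$. Put $z=2\pi\rho-\pi/4$. The term $k=0$ equals $\sin z$ for $p=1$, and $3^{-3/2}\cos3z$ for $p=3$. Either $|\sin z|\ge c_1$, or
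$$
3^{-3/2}|\cos3z|=q(|\sin z|)\ge q(c_1)=c_1.
$$
In both cases $\max(|\varphi_1(\ell)|,|\varphi_3(\ell)|)\ge\delta/(\pi\xi)$. ∎

**(c)** By (b) and the hypothesis, (2) fails for every $\ell\ge1$. So $[1,\infty)\subset\sigma(H)$. The hypothesis also gives
$$
\pi^2w+\tfrac{2\pi}5\xi+2\zeta(\tfrac32)\xi^{3/2}\le c_1-\tfrac3{16\pi}<0.11,
$$
whence $w<1/80$ and $\xi<1/20$.

Suppose that $\ell<1$ lies in an internal gap, so that (5) holds with $K\ge1$. Then $N(\ell,\frac12)\ge1$, which forces $\frac12<\rho<1$. Put $s=\sqrt{2\rho-1}<1$ and apply (5) at three points.

- At $\tau=\rho$, only $n=-1$ contributes to $N(\ell,\tau)$. Hence $\xi K\le s$.
- At $\tau=0$, the $K+1$ pairs $(0,m)$ with $m\le K+1$ cannot all be counted by $N(\ell-w,0)$. Hence $\ell-w<(s+\xi)^2$.
- At $\tau=\frac12$, there are more than $K$ pairs with $n\in\{0,-1\}$ and $m\le\lfloor K/2\rfloor+1$. In the same way, $\ell-w<\frac14+(\frac s2+\xi)^2$.

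The last two inequalities read
$$
w>(1-\rho)^2-2s\xi-\xi^2,\qquad w>\rho^2-\tfrac\rho2-s\xi-\xi^2.
$$
Use the first if $\rho\le\frac23$, in which case $s<0.6$, and the second if $\rho>\frac23$. Either way $w>\frac19-0.06-0.0025>\frac1{80}$, a contradiction.

Finally, as $T\to0$ with $d$ and $\omega$ fixed, $\pi\xi B\to0$ and $\delta\to c_1>\frac3{16\pi}$. ∎

## 4. Comparison with the printed constants

This section is not needed for Theorem 1. Part (b) is exactly as in [2]. The threshold printed in the arXiv text of [2] is $E(\ell_{\rm pr})$, where $\kappa=\sqrt{9+25/(1024\pi^2)}$ and
$$
\ell_{\rm pr}=\max\left\{\ell_0,\ \Big(\frac{4\sqrt2\pi+6}{3\pi c_0}\Big)^{\frac4{1-4\gamma}},\ \Big(\frac{\kappa}{8\pi^2\xi c_0}\Big)^{\frac2{1-2\gamma}},\ \Big(\frac{T\omega}{4\pi\xi c_0}+\frac1{2c_0}+\frac{3\xi T}{4\pi c_0}\Big)^{\frac4{1-4\gamma}}\right\}.
$$
A dilation preserves $\xi$, $w$ and the position of the gaps in the variable $\ell$, but it changes the last entry. The cause is a factor $T$ in place of $T^2$ in the overlap estimate of [2, §4].

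Two smaller slips also affect the constants of [2]. The leading term of $a_p$ is $\frac12\ell^{1/4}\varphi_p$, not $\ell^{1/4}\varphi_p$. The square-root term in the increment bound for $a_0$ needs the factor $2$ that it has in (7), since $a_0(\xi^2+\varepsilon)-a_0(\xi^2)=2\sqrt\varepsilon$ for small $\varepsilon$.

### The printed threshold fails for large $T$

In the units (3), let $P$ be the orthogonal projection onto the functions $f(x_1)\sin\xi x_2$, and take
$$
L=(1+\cos x_1)P+5(I-P).
$$
This operator acts cell by cell, with $\omega_-=0$ and $w=5$. We have $H=(M+\xi^2)\oplus H'$, where $H'\ge5$ and $M=-d^2/dx_1^2+1+\cos x_1$.

All gaps of the Mathieu operator $M$ are open (Ince's theorem; see [6, §XIII.16]). By min–max, its third gap lies in $[\frac94,\frac{17}4]$. So for $\xi^2<\frac34$, the operator $H$ has an internal gap above $\ell=\frac94$.

Now dilate so that $T=1/\xi$, use the constants from (b), and let $\xi\to0$. Then $\pi\xi c_0\to c_1$ and $T\omega=5\pi^2\xi$. The second and fourth entries of $\ell_{\rm pr}$ tend to $0$, and the third tends to $(\kappa/(8\pi c_1))^2<1$. Thus $\ell_{\rm pr}=1$ for small $\xi$, and the gap lies above $E(\ell_{\rm pr})$.

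### The printed statements hold once the unit of length is fixed

Assume
$$
T\max(1,\xi)\le\tfrac1{100}. \tag{9}
$$
Every operator under consideration can be brought to this form by a dilation. For fixed $d$, (9) also holds for all small periods.

*The threshold.* Put $X=c_0\ell_{\rm pr}^{1/4-\gamma}$. The second entry of $\ell_{\rm pr}$ gives $X\ge\frac52$, and the fourth gives $w\le4T\xi X/\pi$. Therefore
$$
B\le4TX+8\sqrt{T\xi X/\pi}+\tfrac25\le(0.04+0.29+0.16)X<\tfrac12X.
$$
Since $\kappa>3$, it follows that $\ell_*\le\ell_{\rm pr}$. So (a) gives the main theorem of [2] with its printed threshold.

*Absence of gaps.* One hypothesis of the no-gap theorem in [2] is
$$
\delta\ge\frac{(3+2\sqrt2)\pi+3}{6}\,\xi+\frac{3\pi}4\xi^2+\frac{\kappa\xi}{32\pi}+\frac{T\omega}4 .
$$
It implies $\delta\ge3.5\,\xi+T\omega/4$. Hence $\xi<0.038$, $\delta>0.129$ and, by (9), $\pi^2w\le4Tc_1<0.007$. Consequently
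$$
\pi\xi B+\tfrac3{16\pi}=\pi^2w+4\pi\xi\sqrt w+\tfrac{2\pi}5\xi+\tfrac3{16\pi}<0.007+0.013+0.048+0.060<\delta .
$$
So (c) applies, and the other hypotheses of that theorem are not needed. The printed no-gap condition has the same dependence on units as $\ell_{\rm pr}$, and I make no claim about it without (9).
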